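\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\G}{\Gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Double Kodaira fibrations and finiteness properties]{Double Kodaira fibrations and finiteness properties of K\"ahler groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bridson and Llosa Isenrich that products of Kodaira fibrations yield K\"ahler groups of type $\FF_{r-1}$ but not $\FF_r$ which do not virtually embed in direct products of surface groups. The proof uses a single complex surface that fibres in two ways, and it needs neither signatures nor monodromy. It also excludes embeddings in arbitrary direct products of commutative-transitive groups.
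\end{abstract}

\maketitle

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are known as \emph{K\"ahler groups}. They are finitely presented, but higher finiteness conditions can fail for them. Recall that \emph{type $\FF_r$} means that the group has a classifying space with only finitely many cells of dimension at most $r$. Dimca, Papadima and Suciu \cite{DPS} discovered, for each $r\ge 3$, K\"ahler groups that are of type $\FF_{r-1}$ but not $\FF_r$. Their examples, and the later ones in \cite{Llo}, are subgroups of direct products of surface groups.

Bridson and Llosa Isenrich showed that the phenomenon is not confined to such products. Their examples come from \emph{Kodaira fibrations}: compact K\"ahler surfaces with a holomorphic submersion onto a curve, where the base and the fibre are connected and have genus at least $2$. As in their paper, a \emph{surface group} is the fundamental group of a closed surface, orientable or not, of negative Euler characteristic.

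\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{t:BL}
Given $r\ge 3$, one can find a product $X$ of $r$ Kodaira fibrations, an elliptic curve $E$ and a surjective holomorphic map $X\to E$ whose generic fibre $\overline H$ has the following properties. There is an exact sequence
\begin{equation}\label{e:ses}
1\to\pi_1\overline H\to\pi_1X\to\pi_1E\to 1,
\end{equation}
the group $\pi_1\overline H$ is K\"ahler and of type $\FF_{r-1}$ but not $\FF_r$, and none of its subgroups of finite index embeds in a direct product of surface groups.
\end{theorem}

The purpose of this note is to give a short, self-contained proof. A group is \emph{commutative-transitive} if each non-trivial element has abelian centraliser. Surface groups, free groups and, more generally, torsion-free hyperbolic groups have this property, since in them such centralisers are cyclic. Thus Theorem~\ref{t:BL} is contained in the following statement.

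\begin{theorem}\label{t:main}
For every elliptic curve $E$ there are a projective Kodaira fibration $Y$ and a holomorphic surjection $Y\to E$ with the following property. Let $r\ge3$, let $f:X=Y^r\to E$ be the sum of $r$ copies of this map, and let $\overline H$ be the fibre of $f$ over a regular value. Then:
\begin{enumerate}
\item $\overline H$ is a connected projective manifold and the sequence \eqref{e:ses} is exact;
\item $\pi_1\overline H$ is of type $\FF_{r-1}$ but not $\FF_r$;
\item no subgroup of finite index in $\pi_1\overline H$ embeds in a direct product, finite or infinite, of commutative-transitive groups.
\end{enumerate}
\end{theorem}

The proof in \cite{BL} first builds a branched cover of an elliptic curve by cutting and pasting, in such a way that an involution lifts. It then reworks Kodaira's construction \cite{Kod} over this cover and appeals to \cite{DPS} and \cite{Llo} for the finiteness properties. Embeddings are excluded by combining Kodaira's signature formula, a theorem of Kotschick relating signature to monodromy, the finiteness of torsion subgroups of mapping class groups, and the structure theory of residually free groups.

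Two observations allow us to bypass these steps. First, the Kodaira construction does not have to be adapted to the elliptic curve: a branched double cover $Y$ of a square $B\times B$ suffices, and it can be written down in a few lines. Secondly, $Y$ fibres over both factors. The two fibre groups intersect non-trivially and contain free subgroups that commute with each other, and an elementary lemma (Lemma~\ref{l:key}) shows that this configuration cannot occur in a product of commutative-transitive groups. Beyond standard algebraic topology and hyperbolic geometry, the tools that remain are Ehresmann's fibration theorem, elementary Morse theory, and the double cover associated to a square root of a line bundle.

Several ingredients are due to others. The surface $Y$ is a symmetric variant of those of Kodaira \cite{Kod} and Atiyah \cite{Ati} (see \cite[V.14]{BHPV}), from whom we take the use of a homology cover. It is a ``very simple'' double Kodaira fibration in the sense of Catanese and Rollenske \cite{CR}, who also record that the fibre groups of such a surface intersect. The sum map and the Morse function that we use are from \cite[Section 4]{DPS}, and the homology count is that of Nicol\'as and Py \cite{NP}; see also Kapovich \cite{Kap}. Nicol\'as and Py have a short non-embedding argument for a different family of K\"ahler groups, but it rests on the structure theorem of \cite{BHMS}, and it needs type $\mathrm{FP}_m$, where $m$ is the maximal rank of a free abelian subgroup. That fails for the groups considered here. The use of commutative transitivity to study residual freeness goes back to B.~Baumslag \cite{Bau}. For related results, see Johnson \cite{Joh} on groups with two surface fibrations, and \cite{CFR,Che} on maps from pure braid groups to free and hyperbolic groups. We have not found Lemma~\ref{l:key}, or its application to Theorem~\ref{t:BL}, in the literature.

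Section 2 contains the Morse theory and Section 3 the construction of $Y$. These are combined in Section 4 to prove parts (1) and (2) of Theorem~\ref{t:main}. Part (3) is proved in Section 5.

\section{Fibres of maps to an elliptic curve}

We call a critical point of a holomorphic map to a curve \emph{non-degenerate} if, in suitable local coordinates, the map is a constant plus $z_1^2+\dots+z_r^2$.

\begin{proposition}\label{p:morse}
Let $X\xrightarrow{g}Z\xrightarrow{h}E$ be holomorphic maps of compact connected complex manifolds, where $E$ is an elliptic curve and $\dim Z=r\ge3$. Suppose that $X$ is aspherical, that $g$ is a submersion with a section, and that $h$ is surjective on $\pi_1$. Suppose also that $h$ has at least one critical point and that all of its critical points are non-degenerate.

If $\overline H$ is the fibre of $f=h\circ g$ over a regular value, then $\overline H$ is connected, \eqref{e:ses} is exact, and $\pi_1\overline H$ is of type $\FF_{r-1}$ but not $\FF_r$.
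\end{proposition}

\begin{proof}
By Ehresmann's theorem $g$ is a smooth fibre bundle. The maps $f$ and $h$ have the same regular values, and after a translation we may assume that the chosen one is $0\in E$. Pulling back along the universal covering $\C\to E$ gives
\[
\widehat X\xrightarrow{\ \widehat g\ }\widehat Z\xrightarrow{\ \widehat h\ }\C ,
\]
where $\widehat h$ is proper and $\widehat g$ is a fibre bundle with a section. Both $h$ and $f$ are surjective on $\pi_1$, so $\widehat Z$ and $\widehat X$ are connected, and $\widehat X$ is a classifying space for $K=\ker f_*$. We put $H=\widehat h^{-1}(0)$ and identify $\overline H$ with $\widehat g^{-1}(H)$.

Consider the proper function $\varphi=|\widehat h|^2$ on $\widehat Z$. For small $\varepsilon>0$ the set $\{\varphi\le\varepsilon\}$ is a product $H\times D^2$, again by Ehresmann's theorem. Outside $H$, the critical points of $\varphi$ are those of $\widehat h$, and there are infinitely many because the covering $\widehat Z\to Z$ is infinite. Near each of them there are coordinates $z_j=x_j+iy_j$ in which $\widehat h=c\,(1+\sum z_j^2)$ with $c\neq0$. Then
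\[
\varphi=|c|^2\Big(1+2\sum_{j=1}^r(x_j^2-y_j^2)\Big)+O(|z|^4),
\]
so the point is a Morse critical point of index $r$. On passing a critical level of a proper function, the sublevel set acquires, up to homotopy, one $r$-cell for each Morse critical point of index $r$ on that level \cite[\S3]{Mil}. Hence, up to homotopy equivalence relative to $H$,
\begin{equation}\label{e:cells}
\text{$\widehat Z$ is obtained from $H$ by attaching infinitely many $r$-cells.}
\end{equation}

By \eqref{e:cells}, every map $(D^k,\partial D^k)\to(\widehat Z,H)$ with $k<r$ can be homotoped into $H$ relative to its boundary. Lifting homotopies through $\widehat g$, we see that the same holds for $(\widehat X,\overline H)$. So $\pi_k\overline H\to\pi_k\widehat X$ is bijective for $0\le k\le r-2$. As $r\ge3$, it follows that $\overline H$ is connected and that $\pi_1\overline H$ maps isomorphically onto $K$, which is the exactness of \eqref{e:ses}. It also follows that $\pi_k\overline H=0$ for $2\le k\le r-2$. We can therefore turn a finite triangulation of $\overline H$ into a classifying space for $K$ by attaching cells of dimension at least $r$. Thus $K$ is of type $\FF_{r-1}$.

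Finally, in the exact sequence of integral homology groups
\[
\HH_r(\widehat Z)\to \HH_r(\widehat Z,H)\to \HH_{r-1}(H)
\]
the middle term is free abelian of infinite rank by \eqref{e:cells}, while the last is finitely generated because $H$ is a closed manifold. So $\HH_r(\widehat Z)$ is not finitely generated. Since $\widehat g$ has a section, $\HH_r(K)=\HH_r(\widehat X)$ maps onto $\HH_r(\widehat Z)$, and hence $K$ is not of type $\FF_r$.
\end{proof}

\section{The Kodaira fibration $Y$}

We shall twice use the fact that a double cover of closed Riemann surfaces with at least one branch point is surjective on $\pi_1$. (Otherwise it would factor through a non-trivial unbranched covering, and by degrees it would be isomorphic to that covering.)

\subsection{The base curve}\label{s:base}

Fix an elliptic curve $E$ and a double cover $v:S\to E$ branched over two points, so that $S$ has genus $2$. Let $q:B\to S$ be the unbranched covering defined by $\pi_1S\to \HH_1(S;\Z/2)$. It has degree $16$, so $B$ has genus $17$.

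The image of $\pi_1B$ in $\HH_1(S;\Z)$ is $2\HH_1(S;\Z)$, and $v$ is surjective on $\pi_1$, so the image of $\pi_1B$ in $\pi_1E$ is $2\pi_1E$. Lifting $v\circ q$ through the doubling map $E\to E$, we obtain a holomorphic map
\[
u:B\to E,\qquad 2u=v\circ q,
\]
that is surjective on $\pi_1$. Like $v$, it has critical points, and all of them are non-degenerate.

\subsection{The double cover}\label{s:cover}

Let $\Delta\subset S\times S$ be the diagonal and let $D=(q\times q)^{-1}(\Delta)\subset B\times B$. This is the disjoint union of the graphs of the $16$ deck transformations of $q$.

The map $q^*$ vanishes on $\HH^1(S;\Z/2)$ by the choice of $q$, and on $\HH^2(S;\Z/2)$ because $\deg q$ is even. By the K\"unneth formula, $(q\times q)^*$ vanishes on $\HH^2(S\times S;\Z/2)$. Now the exact sequence of sheaves $1\to\{\pm1\}\to\OO^*\to\OO^*\to1$, given by squaring, shows that the only obstruction to taking a square root of a holomorphic line bundle is a class in $\HH^2(-;\Z/2)$, and that this class is natural under pull-back. Therefore $\OO(D)=(q\times q)^*\OO(\Delta)$ is isomorphic to $L^{\otimes2}$ for some holomorphic line bundle $L$.

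Let $\sigma$ be a section of $L^{\otimes 2}$ with divisor $D$. In the total space of $L$, define
\[
Y=\{\ell\in L_x \mid x\in B\times B,\ \ell^{\otimes2}=\sigma(x)\}.
\]
The projection $(p_1,p_2):Y\to B\times B$ is a double cover branched along $D$.

\begin{lemma}\label{l:Y}
The space $Y$ is a connected, aspherical, smooth projective surface. Each $p_i:Y\to B$ is a holomorphic submersion with a section, and its fibres are connected of genus $41$.
\end{lemma}

\begin{proof}
Away from $D$ the map $(p_1,p_2)$ is locally biholomorphic. Near a point of $D$, a local coordinate on $S$ pulls back to coordinates $(s,t)$ on $B\times B$ with $D=\{s=t\}$. In a suitable trivialisation of $L$ the equation of $Y$ is then $w^2=s-t$. So both $(s,w)$ and $(t,w)$ are local coordinates on $Y$, which shows that $Y$ is smooth and that $p_1$ and $p_2$ are submersions.

Each fibre of $p_i$ is a double cover of $B$ branched over $16$ points. It is therefore connected, with Euler characteristic $2(-32)-16=-80$. As $Y$ is a bundle with connected aspherical base and fibre, it is connected and aspherical. It is projective because it is a finite cover of $B\times B$. Lastly, $D$ contains the diagonal of $B\times B$, so $b\mapsto 0\in L_{(b,b)}$ is a section of both $p_1$ and $p_2$.
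\end{proof}

\subsection{The two fibre groups}

Let $G=\pi_1Y$ and let $N_i$ be the kernel of $p_{i*}:G\to\pi_1B$. Since $\pi_2B=0$, the normal subgroup $N_i$ is the fundamental group of a fibre of $p_i$, and so it is a surface group.

\begin{lemma}\label{l:fibres}
The intersection $N_1\cap N_2$ is non-trivial. Moreover, there are non-abelian free subgroups $A_1\le N_1$ and $A_2\le N_2$ with $[A_1,A_2]=1$.
\end{lemma}

\begin{proof}
On a fibre of $p_1$, the map $p_2$ is a branched double cover of $B$. So $p_{2*}:N_1\to\pi_1B$ is surjective. It is not an isomorphism, as the genera are $41$ and $17$, and its kernel is $N_1\cap N_2$.

Choose disjoint one-holed tori $T_1,T_2\subset S$; the free groups $\pi_1T_i$ inject into $\pi_1S$. The product $T_1\times T_2$ misses $\Delta$, so over it the map $(qp_1,qp_2):Y\to S\times S$ is a finite unbranched covering. Let $U$ be a component of the preimage, and take the base point of $Y$ in $U$. Then $\pi_1U$ is a subgroup of finite index in $\pi_1T_1\times\pi_1T_2$. It injects into $\pi_1(S\times S)$, and hence into $G$. The groups
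\[
A_1=\pi_1U\cap(1\times\pi_1T_2),\qquad A_2=\pi_1U\cap(\pi_1T_1\times1)
\]
are non-abelian and free, and they commute with each other. Finally, $A_i\le\ker(qp_i)_*=N_i$, because $q_*$ is injective.
\end{proof}

\section{The K\"ahler groups}

The map $Y\to E$ in Theorem~\ref{t:main} is $u\circ p_1$. Thus $f:X=Y^r\to E$ factors as $h\circ g$, where
\[
g=p_1\times\dots\times p_1:Y^r\to B^r,\qquad h:B^r\to E,\quad h(b_1,\dots,b_r)=\sum_{j=1}^ru(b_j).
\]

\begin{proof}[Proof of Theorem~\ref{t:main}, parts (1) and (2)]
By Lemma~\ref{l:Y}, $X$ is aspherical and projective, and $g$ is a submersion with a section. The map $h$ is surjective on $\pi_1$ because $u$ is. A point $(b_1,\dots,b_r)$ is critical for $h$ precisely when every $b_j$ is critical for $u$, so critical points exist. Near such a point, in a flat coordinate on $E$, the $j$th summand is a constant plus $z_j^2$, so the point is non-degenerate. Proposition~\ref{p:morse} therefore applies. Being a closed complex submanifold of $X$, the fibre $\overline H$ is projective, and in particular $\pi_1\overline H$ is a K\"ahler group.
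\end{proof}

\section{Embeddings in direct products}

It remains to prove part (3) of Theorem~\ref{t:main}. The obstruction is the following.

\begin{lemma}\label{l:key}
Let $M_1$ and $M_2$ be normal subgroups of a group $\G$, each torsion-free and containing no copy of $\Z^2$, with $M_1\cap M_2\ne1$. Suppose that some non-trivial $c\in M_2$ commutes with two elements $a,b\in M_1$ for which $[a,b]\neq1$. Then some non-trivial element of $\G$ is killed by every homomorphism from $\G$ to a commutative-transitive group.
\end{lemma}

\begin{proof}
Any two non-trivial normal subgroups of $M_i$ intersect non-trivially, since otherwise they would generate their direct product, which contains $\Z^2$. Let $P\le M_1$ and $Q\le M_2$ be the normal closures in $\G$ of $[a,b]$ and $c$, respectively. Applying the first sentence to $P$ and $M_1\cap M_2$ in $M_1$ gives $P\cap M_2\neq1$. Applying it to $P\cap M_2$ and $Q$ in $M_2$ gives $P\cap Q\ne1$.

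Let $\phi$ be a homomorphism from $\G$ to a commutative-transitive group. If $\phi(c)=1$, then $\phi$ kills $Q$. If not, then $\phi(a)$ and $\phi(b)$ lie in the abelian centraliser of $\phi(c)$, so $\phi$ kills $P$. In either case $\phi$ kills $P\cap Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, part (3)]
By part (1), $\pi_1\overline H$ is the kernel of $f_*:G^r\to\pi_1E$. Its intersection with the first factor of $G^r$ is $G'=\ker(up_1)_*\le G$, which contains $N_1$ and $[G,G]$. Every subgroup of finite index in $\pi_1\overline H$ therefore contains a subgroup $\G$ of finite index in $G'$.

Put $M_i=N_i\cap\G$. These groups are normal in $\G$, and as subgroups of surface groups they are torsion-free and contain no $\Z^2$. By Lemma~\ref{l:fibres}, $G'$ contains the infinite groups $N_1\cap N_2$ and $[A_2,A_2]$ and the non-abelian free group $A_1$, and $\G$ meets each of the three in a subgroup of finite index. Hence $M_1\cap M_2\ne1$, and we can choose a non-trivial $c\in\G\cap[A_2,A_2]$ and non-commuting $a,b\in\G\cap A_1$. Since $[A_1,A_2]=1$, Lemma~\ref{l:key} applies. The element that it provides is killed by every homomorphism from $\G$ to a direct product of commutative-transitive groups, so no such homomorphism is injective.
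\end{proof}

\begin{remark}
Taking the factors in part (3) to be free groups, we see that $\pi_1\overline H$ is not virtually residually free, as is shown in \cite{BL} for the groups constructed there. Part (3) also implies that $p_1:Y\to B$ is not a holomorphic fibre bundle. If it were, then a finite unbranched cover of $Y$ would be a product of curves, because the fibre has finite automorphism group, and $G^r$ would be virtually a product of surface groups. So $Y$ is a Kodaira fibration also under the stricter definition used in \cite{CR}.
\end{remark}

\end{document}
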